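\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\End}{\mathit{End}}
\newcommand{\Mat}{\mathit{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Where worms leave homological algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kochan and \v Severa proposed to view a supermanifold with an action of the semigroup of all maps $\R^{0|n}\to\R^{0|n}$ as a generalized manifold of level $n$. Level 1 is the setting of Sullivan's homotopy theory, and the higher levels were meant to go beyond it. \v Severa conjectured that an object of level $n$ determines a smooth object of every higher level. We prove this conjecture for $n\le2$ and disprove it for every $n\ge3$.

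We also find out when new homotopy theory appears. An object that stays smooth at all levels has the homotopy type prescribed by its differential forms; in particular, level 2 adds nothing to level 1. Level 3, on the other hand, contains the homotopy type of every Pfaffian system.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Sullivan \cite{Sul} it has been customary to treat a commutative differential graded algebra as a space. Its morphisms to $\Omega(X)$ play the role of maps from $X$, and when $X$ runs through the simplices one obtains a homotopy type. The grading and the differential amount to an action of the semigroup of maps $\R^{0|1}\to\R^{0|1}$ \cite{Kon}. Kochan and \v Severa \cite{KS} replaced it with the semigroup $\End_n$ of maps $\R^{0|n}\to\R^{0|n}$. Let $\cS_{[n]}$ be the category of supermanifolds with a right action of $\End_n$. Its basic objects are the map spaces $(\Pi T)^nX=X^{\R^{0|n}}$, whose functions are called differential worms. Any $\Z\in\cS_{[n]}$ is regarded as a generalized manifold of \emph{level} $n$, by means of the functor
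\[
\hat\Z(X)=\{\text{equivariant maps }(\Pi T)^nX\to\Z\},
\]
and its homotopy type is that of the simplicial set $\hat\Z(\Delta^\bullet)$.

This proposal raises two questions. The first is whether the levels form a chain $\cS_{[0]}\to\cS_{[1]}\to\cS_{[2]}\to\cdots$, as announced in \cite[Section 7]{KS}. For this, $\hat\Z(\R^{0|m})$ has to be a supermanifold when $m>n$. \v Severa later stated this as a conjecture, which he could neither prove nor disprove \cite[Section 8]{S1}; we know of no subsequent solution. The second question is the reason for the whole construction: do the higher levels lead beyond homological algebra?

We answer both questions, and the answers are closely related. Call a contravariant functor $F$ \emph{regular} if $F(\R^{0|m})$ is a supermanifold for every $m$. In that case $F(\R^{0|m})$ is an object of $\cS_{[m]}$, and the functor it represents is the approximation $F_{[m]}$ of \cite{KS}. The conjecture says that $\hat\Z$ is always regular.

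\begin{itemize}
\item[(A)] \emph{If $n\le2$, then $\hat\Z$ is regular for every $\Z\in\cS_{[n]}$. For every $n\ge3$ there is a $\Z\in\cS_{[n]}$ such that $\hat\Z(\R^{0|m})$ is not a supermanifold for any $m>n$.}

\item[(B)] \emph{If $F$ is regular, then $\varprojlim_m F_{[m]}(\Delta^\bullet)\to F_{[1]}(\Delta^\bullet)$ is a trivial Kan fibration. In particular, a regular $\hat\Z$ has the homotopy type of the Sullivan realization of its algebra of differential forms.}

\item[(C)] \emph{Let $\omega^1,\dots,\omega^r$ be any 1-forms on a manifold $M$. There is a $\Z\in\cS_{[3]}$ which has the homotopy type of the simplicial set of maps $f:\Delta^\bullet\to M$ with $f^*\omega^1=\dots=f^*\omega^r=0$, while its algebra of differential forms is quasi-isomorphic to $\Omega(M)$.}
\end{itemize}

Thus worms do lead beyond homological algebra. This first happens at level 3, and only for objects that violate the conjecture. We also classify the objects of level 2 locally, and show that the regularity of an object can be tested at a single level. The threshold $n=3$ is the one at which the representation theory of $\mathit{Diff}(\R^{0|n})$ becomes wild \cite{Sho}, but we shall not use this fact.

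The paper is arranged as follows. Section 2 collects some generalities, and Section 3 treats level 1. In Section 4 we present an arbitrary object as a tower over its first approximation. The tower splits locally at level 2 (Section 5), and it has no obstructions when the level is large (Section 6); this gives the first half of (A), and (B). Section 7 contains an explicit obstructed tower, from which we get the second half of (A), and (C). It can be read right after Section 2.

\subsubsection*{Remarks on notation}
Supermanifolds are smooth and finite-dimensional. Maps, forms and worms may depend on parameters from an arbitrary supermanifold $Y$. Thus $F(X)$ is a functor of $Y$, and it ``is a supermanifold'' if this functor is representable. The exception is $F(\Delta^\bullet)$, where no parameters are allowed; simplices are closed, and everything is smooth up to the boundary.

The coordinates on $\R^{0|n}$ are $\theta^a$. The maps fixing the origin form $\End_n^0\subset\End_n$, and the linear maps form $\Mat(n)$. The translations give the differentials $d_a$, and $d_S$ is their ordered product over $S\subset\{1,\dots,n\}$. In coordinates $x^i$ on $X$, the algebra of worms $\Omega_{[n]}(X)$ is freely generated over $C^\infty(X)$ by the $d_Sx^i$ with $S\ne\emptyset$.

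\section{Generalized manifolds in coordinates}

\subsection{Comparing the levels}\label{levels}

For $k\le n$ let $\iota:\R^{0|k}\to\R^{0|n}$ and $\pi:\R^{0|n}\to\R^{0|k}$ be the standard inclusion and projection, and let $e_k=\iota\pi$. If $\Z\in\cS_{[n]}$, the image of the idempotent $e_k$ is a submanifold $\Z_k\subset\Z$. It is an object of $\cS_{[k]}$, equal to $\hat\Z(\R^{0|k})$. We call $\Z_0$ the \emph{base}. The differential forms on $\Z$ are the functions on $\Z_1$.

In the other direction, let $\mathsf Y\in\cS_{[k]}$ and suppose that $\mathsf Y'=\hat{\mathsf Y}(\R^{0|n})$ is a supermanifold. Then $\mathsf Y$ and $\mathsf Y'$ represent the same functor \cite[Section 7.2]{KS}: the formulas $\Theta'(\psi)(\chi)=\Theta(\psi\chi)$ and $\Theta(\phi)=\Theta'(\phi\pi)(\iota)$ are mutually inverse bijections.

\subsection{Weights and modules}\label{weights}

The scalings $\theta\mapsto\lambda\theta$ give an action of $(\R,\times)$ on $\Z$. By \cite{GR,JR}, a supermanifold with such an action is, over small open subsets $U\subset\Z_0$, a product $U\times\R^{p|q}$ whose fibre coordinates are homogeneous of positive integer \emph{weights}. We write $\cO(\Z)$ for the sheaf on $\Z_0$ of finite sums of homogeneous functions. Its part of weight 0 consists of the functions on $\Z_0$.

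A map commuting with scalings is triangular with respect to the weights. Hence if it is the identity on the base and has invertible differential at $z\in\Z_0$, it is a diffeomorphism over a neighbourhood of $z$.

If $g$ is a homogeneous function, then $g(z\chi)$ is homogeneous in $\chi\in\End_n$. It is therefore polynomial in $\chi$, as all even coordinates of $\End_n$ have positive weight. So $\cO(\Z)$ is a union of finite-dimensional polynomial representations. We call such unions \emph{modules}, both for $\End_n$ and for $\End_n^0$. The following facts about them will be used freely.

\begin{itemize}
\item Equivariance can be checked on the Lie superalgebra, since the connected group it generates is Zariski dense in the semigroup.

\item Diagonal matrices split a module by multidegrees $(k_1,\dots,k_n)$, where $k_a\ge0$ and $\sum k_a$ is the weight. The idempotent $e_k$ projects to the multidegrees supported in the first $k$ places. We call the image of $e_1$ the \emph{form part}.

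\item On functions, the $d_a$ raise the weight, linear vector fields preserve it, and vector fields vanishing to second order lower it. Hence the part $\cM_{\le k}$ of weight $\le k$ of a module is $\End^0_n$-invariant, and the $\End_n$-submodule it generates is $\sum_Sd_S\cM_{\le k}$.

\item $\End_n^0$ fixes the functions of weight 0. In particular it acts $C^\infty(X)$-linearly on $\Omega_{[n]}(X)$.

\item $\End_n$ fixes each $z\in\Z_0$, so $T_z\Z$ and $T_z^*\Z$ are (right and left) modules.
\end{itemize}

An element of $\hat\Z(X)$ is now a map $f:X\to\Z_0$ together with an equivariant algebra morphism $\varphi:\cO(\Z)\to\Omega_{[n]}(X)$ extending $f^*$. These data are local in $X$ and in the parameters. So the question whether $\hat\Z(\R^{0|m})$ is a supermanifold is local on $\Z_0$.

\subsection{Extension from the boundary of a simplex}\label{boundary}

Let $K$ assign to every manifold with corners a sheaf of $C^\infty$-modules, with pullbacks respecting the module structure. Then \emph{any sections $\kappa_i$ on the facets $\sigma_i$ of a simplex, agreeing on the intersections, extend to the simplex.}

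The proof is the usual one for forms. Subtracting what has already been extended, we may suppose that $\kappa_j=0$ for $j<i$. Let $t_i$ be the $i$-th barycentric coordinate and $p$ the projection from the $i$-th vertex to $\sigma_i$. Let $\rho$ be a function with $\rho(0)=1$ that vanishes near 1. Then $\rho(t_i)\,p^*\kappa_i$ restricts to $\kappa_i$ on $\sigma_i$ and to 0 on $\sigma_j$ for $j<i$.

\section{Warm-up: level 1}\label{one}

Here we show that \emph{$\hat\Z$ is regular for every $\Z\in\cS_{[1]}$}. The tool is the Kuranishi map of \v Severa and \v Sira\v n \cite[Section 4]{SS}; we only transfer their argument from star-shaped domains to $\R^{0|m}$.

Choose coordinates $z^i$ of weights $k_i\ge0$ over $U\subset\Z_0$, and write the differential as $dz^i=D^i(z)$. Then $D^i$ has weight $k_i+1$, and $D^j\partial_jD^i=0$. A point of $\hat\Z(\R^{0|m})$ over $U$ is a tuple of $k_i$-forms $A^i$ on $\R^{0|m}$, of the same parities as the $z^i$, satisfying
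\begin{equation}\label{MC}
\Phi^i:=dA^i-D^i(A)=0.
\end{equation}
All tuples $A$, without this condition, form the product of $U$ with a finite-dimensional vector superspace.

Grade the forms by \emph{length}, the total number of $\theta$'s and $d\theta$'s. On forms of positive length let $h$ be the contraction with the Euler field divided by the length, so that $dh+hd=1$. Put
\[
\kappa(A)^i=A^i-hD^i(A).
\]
This does not change the components of length 0. For $s>0$, the length-$s$ component of $D^i(A)$ involves only components of smaller length, and the length-$s$ components of those $A^j$ for which $k_j=k_i+1$. If we order the components by increasing length and then by decreasing $k_i$, the map $\kappa$ is triangular with identity on the diagonal. It is thus a diffeomorphism of the space of all tuples.

The chain rule and $D^j\partial_jD^i=0$ give $d(D^i(A))=\Phi^j\,\partial_jD^i(A)$, hence
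\[
d\kappa(A)^i=\Phi^i+h\bigl(\Phi^j\,\partial_jD^i(A)\bigr).
\]
The right-hand side is triangular in $\Phi$ in the same way. So (\ref{MC}) is equivalent to the linear equation $d\kappa(A)=0$, and its solutions form a supermanifold.

\section{A tower over the first approximation}

Let $\Z\in\cS_{[n]}$ with $n\ge1$. By the previous section, $\B=\hat\Z_1(\R^{0|n})$ is an object of $\cS_{[n]}$. It represents the first approximation $\hat\Z_1$. The canonical equivariant map $\Z\to\B$ is the identity on $\Z_1=\B_1$, and hence on the base. We are going to factor it into a sequence of affine bundles. Fix a point $z\in\Z_0$.

\subsection{The map $\Z\to\B$ is a submersion at $z$}

The image of $T_z\Z$ is a submodule containing the form part of $T_z\B$. It is therefore enough to show that $T_z\B$ is generated by its form part.

The space $T_z\B$ consists of the solutions of the linearization of (\ref{MC}) at $z$. The complex $T_z\Z_1$ is a sum of one-term complexes and of acyclic two-term complexes. Correspondingly, up to parity, $T_z\B$ is a sum of modules $\Omega^k_{cl}(\R^{0|n})$ of closed forms and of modules $\Omega^k(\R^{0|n})$. The latter is an extension of $\Omega_{cl}^{k+1}$ by $\Omega^k_{cl}$. Being generated by the form part is inherited by extensions, so only $\Omega^k_{cl}$ needs to be considered, and the case $k=0$ is trivial.

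For $k>0$, the submodule generated by $(d\theta^1)^k$ contains all coefficients of $(d\phi)^k$, where $\phi=\sum_S c_S\theta^S$ is the general odd function and the $c_S$ are parameters. These coefficients are nonzero multiples of the products $d(\theta^{S_1})\cdots d(\theta^{S_k})$. Such products span the exact $k$-forms, and by the Poincar\'e lemma these are all the closed ones.

\subsection{Coordinates along the fibres}\label{fibres}

Let $C$ be the cokernel of the injection $T_z^*\B\to T_z^*\Z$. Its form part is zero. We claim that \emph{$C$ is free over the exterior algebra generated by $d_1,\dots,d_n$}. (This can also be read off from the description of the irreducible modules in \cite{BL}.) We have
\[
\Bigl[\partial_{\theta^1},\ \theta^1\sum_{b\ge2}\theta^b\partial_{\theta^b}\Bigr]=\sum_{b\ge2}\theta^b\partial_{\theta^b}.
\]
The right-hand side commutes with $d_1$ and acts, up to sign, as $k_2+\dots+k_n$, which is invertible on $C$. So $d_1$ is acyclic on $C$. By $GL(n)$-invariance, every nonzero complex combination of the $d_a$ is acyclic on $C\otimes\mathbb C$. A finite-dimensional graded module over a complex exterior algebra is free if every nonzero element of degree 1 acts acyclically \cite[Theorem 3.1]{AAH}. This proves the claim.

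Representations of $\Mat(n)$ are completely reducible. We can thus choose a $\Mat(n)$-invariant subspace $Q\subset\cO(\Z)$ that is mapped isomorphically onto $C/\sum d_aC$ by taking differentials at $z$. Let $Q_k$ be its part of weight $k$; notice that $Q_0=0$. If $q$ runs through a basis of $Q$, homogeneous in all degrees, then the differentials of the functions $d_Sq$ form a basis of $C$. Hence, over a neighbourhood $U$ of $z$, \emph{the coordinates of $\B$ and the functions $d_Sq$ form a system of coordinates on $\Z$.}

Let $\cO^{(k)}\subset\cO(\Z)$ be the subalgebra generated by $\cO(\B)$ and by all $d_Sg$ with $g$ of weight $\le k$. It is $\End_n$-invariant and does not depend on any choices. Over $U$ it is freely generated over $\cO(\B)$ by the $d_Sq$ with $q$ of weight $\le k$. Indeed, these generate a subalgebra which is closed under the $d_a$ and contains all functions of weight $\le k$. So $\cO^{(k)}=\cO(\Z^{(k)})$ for an object $\Z^{(k)}\in\cS_{[n]}$, and we get a tower
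\[
\Z\to\cdots\to\Z^{(2)}\to\Z^{(1)}\to\Z^{(0)}=\B,
\]
which is finite over each $U$.

\subsection{Climbing the tower}\label{climb}

Let $\varphi\in\hat\Z^{(k-1)}(X)$, and suppose for the moment that its base map $f$ lands in $U$. Let $\cM$ be the part of $\cO^{(k-1)}$ of weight $\le k$. It contains all functions of weight $<k$, so $\cM\oplus Q_k$ is an $\End_n^0$-module. We claim that \emph{lifts of $\varphi$ to $\Z^{(k)}$ are the same as $\End_n^0$-equivariant extensions of $\varphi|_{\cM}$ to a map}
\begin{equation}\label{lift}
\cM\oplus Q_k\to\Omega_{[n]}(X).
\end{equation}

A lift restricts to such an extension and is determined by it. Conversely, given (\ref{lift}), put $\varphi(d_Sq)=d_S\varphi(q)$ and extend multiplicatively. The result commutes with the $d_a$. Consider the functions $g$ such that $\varphi(ug)=u\varphi(g)$ for all vector fields $u$ on $\R^{0|n}$. They form a subalgebra containing $\cO^{(k-1)}$ and $Q_k$. It is closed under the $d_a$, because $[u,d_a]$ is again the action of a vector field. So it is all of $\cO^{(k)}$, and the claim follows.

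This description has two consequences.

(a) \emph{If the extensions (\ref{lift}) always exist for $X=\R^{0|m}$, with arbitrary parameters, then $\hat\Z(\R^{0|m})$ is a supermanifold over $U$.} Indeed, $\hat\B(\R^{0|m})$ is a supermanifold by Section \ref{one}. Suppose that $\hat\Z^{(k-1)}(\R^{0|m})$ is one, and take it as the parameter space. The equations for $\varphi|_{Q_k}$ form an inhomogeneous linear system in a finite-dimensional vector superspace, and only its right-hand side depends on the parameters. A solution therefore identifies $\hat\Z^{(k)}(\R^{0|m})$ with the product of $\hat\Z^{(k-1)}(\R^{0|m})$ and the solution space of the homogeneous system.

(b) Now let $f$ be arbitrary. The functions of weight $k$, modulo those in $\cO^{(k-1)}$, are the sections of a vector bundle $\mathcal Q_k$ over $\Z_0$, with fibre $Q_k$ at $z$. Where lifts of $\varphi$ exist, they form an affine space over the $C^\infty(X)$-module of $\End^0_n$-equivariant bundle maps from $f^*\mathcal Q_k$ to worms. Here $\End_n^0$ acts on $\mathcal Q_k$ through $\Mat(n)$. In particular, \emph{local lifts can be glued by a partition of unity.}

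\section{Level 2: forms, tensors, and nothing else}

In this section we prove the following normal form: \emph{locally over its base, every $\Z\in\cS_{[2]}$ is the product of an object coming from $\cS_{[1]}$ and a linear space of tensor fields on $\R^{0|2}$, given by Young tables with two columns.} The corresponding linear fact is the splitting of the generic representations in \cite[Section 5]{KS}, i.e.\ of typical representations of $\mathfrak{sl}(2|1)$ \cite{Kac}. We need it in an explicit form.

In the notation of \cite[Section 4.1]{KS}, the vector fields on $\R^{0|2}$ act by operators $d_a$, $E^b_a$ and $R_a$. The two degrees are $E_1^1$ and $E_2^2$, the $R_a$ anticommute, and
\[
[R_1,d_1]=E_1^2,\qquad [R_1,d_2]=-E_1^1,\qquad [R_2,d_1]=E_2^2,\qquad [E_1^2,d_2]=d_1.
\]
Put $T=R_2R_1d_1d_2$. It commutes with $\Mat(2)$, since $d_1d_2$ and $R_2R_1$ transform by opposite characters, and it satisfies $R_aT=0$. If $v$ has bidegree $(\nu_1,\nu_2)$ and $E_1^2v=0$, the relations give
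\[
R_1d_1d_2v=(\nu_1+1)\,d_1v+d_1d_2R_1v.
\]
Applying $R_2$ we get
\[
Tv\equiv\nu_2(\nu_1+1)\,v\quad\text{modulo the images of $d_1$ and $d_2$.}
\]

The space $Q$ of Section \ref{fibres} has no form part, so $\nu_2\ge1$ for all its highest weights. Hence $TQ$ is again mapped isomorphically onto $C/\sum d_aC$, and we can use it in place of $Q$. After this change $R_aQ=0$, so the coordinates $d_Sq$ span a submodule of $\cO(\Z)$. This submodule is induced from the $\Mat(2)$-module $Q$. It is thus dual to a sum $\mathsf V$ of spaces of tensor fields, possibly with changed parity; their Young tables are the transposes of the $(\nu_1,\nu_2)$. We obtain an equivariant diffeomorphism
\[
\Z|_U\cong\B|_U\times\mathsf V.
\]

Now $\hat{\mathsf V}(\R^{0|m})$ is given by linear equations, so it is a vector superspace, and $\hat\B$ is regular by Section \ref{one}. Therefore $\hat\Z$ is regular. As the case $n=0$ is trivial, the first half of (A) is proved.

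\section{Regular functors stay inside homological algebra}

\subsection{No obstructions in weights up to the level}\label{inj}

We start by showing that \emph{for $k\le n$ the extension (\ref{lift}) exists whenever $X$ is a coordinate domain}. Here $X$ may have odd coordinates or corners, and parameters are allowed. The argument is an odd version, at a finite level, of the projectivity of tensor powers used in \cite{SST}.

Let $L$ be the $\End_n^0$-module spanned by the symbols $d_S$, $S\neq\emptyset$, and let $V$ be the vector superspace spanned by the coordinates of $X$. As an $\End_n^0$-module,
\[
\Omega_{[n]}(X)=\bigoplus_{r\ge0}C^\infty(X)\otimes\Sym^r(L\otimes V),
\]
where the functions may also depend on parameters. The $r$-th term is a direct summand in a sum of copies of $L^{\otimes r}$, up to parity.

The algebra of polynomial functions on $\End_n^0$ itself is $\Sym(L\otimes\R^{0|n})=\Sym(\Pi L)^{\otimes n}$. It is an injective module, since module maps into it are the same as linear functionals. For $r\le n$ it contains $L^{\otimes r}$, up to parity, as a direct summand. Direct sums and summands of injective modules are injective, so the part of $\Omega_{[n]}(X)$ with $r\le n$ is injective. The remaining terms have weights $>n$. Hence $\varphi(\cM)$ lies in the injective part, and $\varphi|_\cM$ extends.

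\subsection{A test for regularity}

Suppose that the coordinates of $\Z\in\cS_{[n]}$ have weights at most $N$, and let $m=\max(n,N)$. Then \emph{$\hat\Z$ is regular as soon as $\Z'=\hat\Z(\R^{0|m})$ is a supermanifold.} In particular, \v Severa's conjecture holds when $N\le n$.

By Section \ref{levels} we may replace $\Z$ with $\Z'\in\cS_{[m]}$. A vector $v\in T_z\Z'$ is an equivariant map from $(\Pi T)^n\R^{0|m}$ to $T_z\Z$, and it satisfies $v(\psi)=(v\cdot\psi\pi)(\iota)$. So the module $T_z^*\Z'$ is generated by the covectors $v\mapsto\langle\xi,v(\iota)\rangle$ with $\xi\in T^*_z\Z$, and these have weights $\le N$. It follows that the space $Q$ belonging to $\Z'$ has weights $\le N\le m$. Sections \ref{inj} and \ref{climb}(a) now show that $\hat\Z'$ is regular.

\subsection{The homotopy type of a regular functor}

We now prove (B). Let $F$ be regular and let $\Z_n=F(\R^{0|n})$. For $n\le n'$, the functions on $\Z_n$ are those functions on $\Z_{n'}$ whose multidegree is supported in the first $n$ places. The same holds for the subalgebras $\cO^{(k)}$, by their definition. Likewise, if $Q$ is chosen for $\Z_{n'}$, then $e_nQ$ serves for $\Z_n$. Put
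\[
F^{(k)}=\varprojlim_n\hat\Z_n^{(k)},\qquad\text{so that}\qquad F^{(0)}=F_{[1]},\qquad\varprojlim_kF^{(k)}=\varprojlim_nF_{[n]}.
\]
It is enough to prove that each map $F^{(k)}(\Delta^\bullet)\to F^{(k-1)}(\Delta^\bullet)$ is a trivial fibration.

First we check that \emph{lifts of an element of $F^{(k-1)}(X)$ can be computed at any single level $n\ge k$}. Let $k\le n\le n'$. The polynomials of weight $\le k$ on $\End_{n'}^0$ form a finite-dimensional coalgebra. The $\End_{n'}^0$-modules of weight $\le k$ are the modules over its dual algebra $\mathcal A$, and $e_n\mathcal Ae_n$ is the corresponding algebra for $\End_n^0$.

The idempotent $e_n$ is nonzero on every nonzero $\mathcal A$-module. Indeed, a multidegree of weight $\le k$ has at most $n$ nonzero entries, and a permutation matrix moves them to the first $n$ places. Hence $\mathcal Ae_n\mathcal A=\mathcal A$, and multiplication by $e_n$ is a Morita equivalence. It identifies the extensions (\ref{lift}) at level $n'$ with those at level $n$. This proves our assertion locally on $X$, and so also globally.

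Now take $\varphi\in F^{(k-1)}(\Delta^r)$, together with lifts on the facets that agree on their intersections. We work at a level $n\ge k$. Lifts of $\varphi$ exist locally by Section \ref{inj}, and by Section \ref{climb}(b) there is a lift on the whole of $\Delta^r$. Trivialize $f^*\mathcal Q_k$ over $\Delta^r$ as a bundle of $\Mat(n)$-modules, with fibre $Q_k$. On the facets, our lift differs from the prescribed ones by compatible sections of
\[
K(X)=\mathrm{Hom}_{\End_n^0}\bigl(Q_k,\Omega_{[n]}(X)\bigr).
\]
By Section \ref{boundary} these sections extend to $\Delta^r$. Correcting the lift by the extension, we get a lift with the required boundary values.

This proves the first sentence of (B). If $F=\hat\Z$ with $\Z\in\cS_{[n]}$, then $F_{[m]}=F$ for $m\ge n$, and $F_{[1]}(\Delta^\bullet)=\hat\Z_1(\Delta^\bullet)$ is the smooth Sullivan realization of $\cO(\Z_1)$. This gives the second sentence.

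Notice that the approximations of $F$ were not required to stabilize. For example, (B) applies to the jets of a simplicial manifold \cite{S2} whenever they are all representable: the infinite jet then has the homotopy type of the first one.

\section{Level 3: the way out}

The argument of Section \ref{inj} breaks down for worms containing $n+1$ factors $d_Sx$. For $n\ge3$ this is a real obstruction. We shall write down a natural equation that can always be solved on $\R^{0|n}$, but on ordinary manifolds forces a 1-form to vanish. Throughout this section $n\ge3$.

\subsection{Two equations for one worm}\label{eqs}

Let $R$ and $R'$ be the odd derivations of worms coming from the vector fields $\theta^2\theta^3\partial_{\theta^1}$ and $\theta^2\theta^1\partial_{\theta^1}$. They are $C^\infty(X)$-linear and commute with pullbacks. For a coordinate $x$,
\[
R(d_Sx)=\pm d_1d_{S\setminus\{2,3\}}x\ \text{ if }2,3\in S,\qquad
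R'(d_Sx)=\pm d_{S\setminus\{2\}}x\ \text{ if }1,2\in S,
\]
and both are zero otherwise. We fix their signs by $R(d_2d_3x)=R'(d_2d_1x)=d_1x$.

For a 1-form $\alpha$, let $\alpha_a$ be the odd worm obtained from it by replacing $d$ with $d_a$, and put
\[
\Psi(\alpha)=\alpha_1\alpha_2\cdots\alpha_n\;d_2\alpha_1.
\]
Let $G(X)$ be the space of pairs $(\alpha,w)$, where $\alpha$ is a 1-form and $w$ is a worm of multidegree $(1,3,2,1,\dots,1)$, such that
\begin{equation}\label{system}
Rw=\Psi(\alpha),\qquad R'w=0.
\end{equation}
Both $\alpha$ and $w$ are taken with the parity of their weight. Let $K(X)$ be the space of solutions of $Rw=R'w=0$ in the same multidegree; it is a $C^\infty(X)$-module.

\subsection{The equations on $\R^{0|n}$}\label{solvable}

Let $X=\R^{0|n}$, with odd coordinates $\zeta^i$. The $d_a\zeta^i$ form a square matrix $A$ with even entries. Write $\alpha=d\zeta^i\mu_i$; the coefficients $\mu_i$ are odd. Then
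\[
\alpha_1\cdots\alpha_n=\det A\cdot\mu_1\cdots\mu_n.
\]
Let $c_i$ be the cofactor of $d_1\zeta^i$ in $A$, and put
\[
w_0(\alpha)=c_i\,(d_2d_3\zeta^i)\,\mu_1\cdots\mu_n\;d_2\alpha_1.
\]
This worm has the required multidegree and parity. The operator $R$ acts only on the factor $d_2d_3\zeta^i$, and $c_i\,d_1\zeta^i=\det A$, so $Rw_0=\Psi(\alpha)$. The operator $R'$ acts only on the last factor and turns it into $\alpha_1$. Since $\mu_1\cdots\mu_n\alpha_1=0$, we get $R'w_0=0$. Therefore $(\alpha,w)\mapsto(\alpha,w-w_0(\alpha))$ identifies
\[
\mathsf G:=G(\R^{0|n})\cong\Omega^1(\R^{0|n})\times K(\R^{0|n}).
\]
So $\mathsf G$ is a supermanifold, and hence an object of $\cS_{[n]}$. (The identification is not equivariant.)

Let us check that $G=\hat{\mathsf G}$. A worm $w$ on $X$ of a given multidegree is the same as an equivariant map $\psi\mapsto\psi^*w$ from $(\Pi T)^nX$ to the worms of that multidegree on $\R^{0|n}$. Indeed, the latter worms are functions on $\End_n$, and $w(\psi)$ is recovered by evaluating at the identity. The same applies to 1-forms, which are the worms of multidegree $(1,0,\dots,0)$. Finally, a pair $(\alpha,w)$ satisfies (\ref{system}) if and only if all its pullbacks to $\R^{0|n}$ do.

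\subsection{The equations on a line}\label{line}

Let $X$ be an interval with coordinate $x$, and let $\alpha=a\,dx$, where $a$ may depend on parameters. We claim that \emph{(\ref{system}) implies $a^{n+1}=0$.}

We have $\Psi(\alpha)=a^{n+1}\,d_1x\cdots d_nx\;d_2d_1x$. Let $c$ be the coefficient in $w$ of the monomial
\[
d_2x\cdots d_nx\;d_2d_1x\;d_2d_3x.
\]
Any factor produced by $R$ or by $R'$ contains $d_1$ and does not contain $d_2$. In each of the monomials
\[
d_1x\cdots d_nx\;d_2d_1x,\qquad d_1x\cdots d_nx\;d_2d_3x
\]
the only such factor is $d_1x$. So the first monomial has coefficient $\pm c$ in $Rw$, and the second has coefficient $\pm c$ in $R'w$. The two equations (\ref{system}) give $c=\pm a^{n+1}$ and $c=0$.

\subsection{Failure of the conjecture}

Let $m>n$ and suppose that $H=G(\R^{0|m})$ is a supermanifold. For a single odd parameter $\epsilon$, the pairs $(\epsilon\,d\zeta^i,0)$, $1\le i\le m$, solve (\ref{system}), because $\epsilon^2=0$. They are odd tangent vectors of $H$ at the zero solution. Using a chart of $H$, we find a map $\R^{0|m}\to H$ having these vectors as its first derivatives. This map is a solution depending on odd parameters $\epsilon_1,\dots,\epsilon_m$, with
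\[
\alpha=\sum_i\epsilon_i\,d\zeta^i+O(\epsilon^2).
\]
Pull it back to the line by $\zeta^i=\eta^ix$, where the $\eta^i$ are further odd parameters. We get a solution with $a=\pm\sum_i\epsilon_i\eta^i+O(\epsilon^2)$. Since $m\ge n+1$, the term of $a^{n+1}$ of lowest order in $\epsilon$ is nonzero. This contradicts Section \ref{line}.

The proof of (A) is now complete. The chain $\cS_{[0]}\to\cS_{[1]}\to\cS_{[2]}\to\cS_{[3]}$ exists, and none of the later arrows does.

\subsection{Pfaffian systems}

We prove (C); the argument works at every level $n\ge3$. Let $\omega^1,\dots,\omega^r$ be 1-forms on $M$, and put
\[
P(X)=\{(f,w_1,\dots,w_r)\ :\ f:X\to M,\ \ (f^*\omega^j,w_j)\in G(X)\text{ for all }j\}.
\]
As in Section \ref{solvable}, $\Z=P(\R^{0|n})$ is diffeomorphic to $(\Pi T)^nM\times K(\R^{0|n})^r$, and $P=\hat\Z$.

Let $X$ be an ordinary manifold, possibly with corners, and allow no parameters. By Section \ref{line} the forms $f^*\omega^j$ vanish on all curves, so they are zero. The equations for the $w_j$ then become homogeneous. If $I(X)$ denotes the set of integral maps of the system $\omega^1=\dots=\omega^r=0$, we have
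\[
P(X)=I(X)\times K(X)^r.
\]
By Section \ref{boundary}, the projection $P(\Delta^\bullet)\to I(\Delta^\bullet)$ is a trivial Kan fibration.

It remains to compute the differential forms on $\Z$. On $\R^{0|1}$ we have $\alpha_1\alpha_2=0$, so $\Psi=0$, and equivariantly
\[
\Z_1=\Pi TM\times K(\R^{0|1})^r.
\]
The complex $K(\R^{0|1})$ is acyclic, since multiplication by the coordinate of $\R^{0|1}$ is a contracting homotopy. Its part of weight 0 is $K(\mathit{point})=0$. Thus $\cO(\Z_1)$ is the tensor product of $\Omega(M)$ with the symmetric algebra of an acyclic complex, and it is quasi-isomorphic to $\Omega(M)$. This finishes the proof of (C).

\subsection{Examples}

Take $M=\R^3$ with the contact form $dz-y\,dx$. The resulting object of $\cS_{[3]}$ has the de Rham cohomology of a point, and it is connected, since any two points are joined by a Legendrian path. Integral maps have rank at most 1. Hence, by the Stokes formula, \emph{every} 1-form on $\R^3$ gives a cocycle on $I(\Delta^\bullet)$. Using forms with small supports, we see that disjoint embedded Legendrian circles have linearly independent homology classes. So the first real homology of this object is infinite-dimensional.

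More generally, take for $M$ a system of partial differential equations, given as a submanifold of a jet space, and for the $\omega^j$ generators of its contact forms. Solutions of the system are the integral maps that are sections over the space of independent variables. Up to the contractible factor $K^r$, every such system is therefore encoded by a single finite-dimensional supermanifold with an action of $\End_3$.

\end{document}
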